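# Distribution-free functionals of conical tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several expectations associated with Schläfli and Weyl random cones are known to be distribution-free. We prove converse statements. In each of these models, a function of the combinatorial type of the random cone is distribution-free if and only if it is a linear combination of face numbers. A continuous $O(d)$-invariant functional is distribution-free if and only if it is a linear combination of conic intrinsic volumes.

We also determine all measurable $O(d)$-invariant functionals, bounded on cones with a given number of facets, whose sum over the chambers of an arbitrary hyperplane arrangement depends only on the intersection lattice. They form a space of dimension $2^{d-1}$, spanned by the flag angles.

No additivity or locality is assumed in these theorems. The main step is to deduce locality from the invariance of the sums.

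## 1. Main results

### 1.1. Introduction

In this paper a *cone* is a polyhedral convex cone, and an *arrangement* is a finite set of linear hyperplanes in $\mathbb R^d$, where $d\ge2$ unless stated otherwise. The *flats* of an arrangement $\mathcal A$ are the intersections of its hyperplanes. They form the *intersection lattice*. The set of closed chambers is denoted by $\mathcal R(\mathcal A)$. The chambers are pointed if and only if $\{0\}$ is a flat, and then $\mathcal A$ is called *essential*. The *total* of a real function $\varphi$ of cones is
$$\varphi[\mathcal A]:=\sum_{C\in\mathcal R(\mathcal A)}\varphi(C).$$

When the hyperplanes move, the chambers change their shapes, but some totals stay fixed. For hyperplanes in general position and $\varphi=1$ this is Schläfli's theorem. Cover and Efron [3] and Hug and Schneider [5] proved it for face numbers, conic intrinsic volumes and related functionals. Godland and Kabluchko [4] obtained the corresponding formulas for tessellations associated with the Weyl chambers of types $A$ and $B$.

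For an arbitrary arrangement, the intersection lattice determines the number of chambers (Zaslavsky [15]). It also determines the totals of the flag numbers (Bayer and Sturmfels [2]), of the conic intrinsic volumes (Klivans and Swartz [7]) and of the flag angles (Backman, Manecke and Sanyal [1]). Kabluchko and Tarasov [6] have recently given wall-crossing proofs of related identities for random convex hulls.

Each of these results starts from a particular functional and evaluates its total. We ask instead which functionals have this property.

### 1.2. Schläfli and Weyl random cones: The distribution-free functionals

We consider three models. Each is specified by a set of *roots* in $\mathbb R^n$:

- the Schläfli model has the roots $e_i$;
- the Weyl model of type $A$ has the roots $e_i-e_j$, $i<j$;
- the Weyl model of type $B$ has the roots $e_i$ and $e_i\pm e_j$, $i<j$.

Let $n>d$. A tuple $y=(y_1,\dots,y_n)$ of vectors in $\mathbb R^d$ defines a linear map $Y:\mathbb R^n\to\mathbb R^d$ by $Ye_i=y_i$. Let $\mathcal A(y)$ consist of the hyperplanes $(Yr)^\perp$, where $r$ is a root. We call $y$ *regular* if $Y$ is injective on every $d$-dimensional subspace spanned by roots. In the Weyl models this is the general position assumption (A1), respectively (B1), of [4].

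For regular $y$, the number of chambers depends only on $n$, $d$ and the model. Every chamber has its facet hyperplanes in general position. In particular it is *simple*, that is, a cone over a simple polytope.

Given a random tuple that is a.s. regular, let $\mathcal D_n$ be a uniformly chosen chamber. We say that $\varphi$ is *distribution-free for $n$* if $\mathbb E\varphi(\mathcal D_n)$ does not depend on the law of the tuple. Equivalently, $\varphi[\mathcal A(y)]$ is the same for all regular $y$. By [4, 5], the numbers $f_k$ of $k$-faces and the conic intrinsic volumes $\upsilon_k$ are distribution-free for every $n$.

**Theorem 1.1.** *Fix one of the three models. Let $\varphi$ be any real function of the combinatorial type of a simple $d$-dimensional cone. Then $\varphi$ is distribution-free for infinitely many $n$ if and only if it is a linear combination of $f_1,\dots,f_d$.*

For the next theorem, nonzero cones are metrized by the Hausdorff distance between their intersections with the unit sphere.

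**Theorem 1.2.** *Fix one of the three models. Let $\varphi$ be a continuous $O(d)$-invariant function on the nonzero pointed cones, of all dimensions, in $\mathbb R^d$. Then $\varphi$ is distribution-free for infinitely many $n$ if and only if it is a linear combination of $\upsilon_1,\dots,\upsilon_d$.*

Thus every other functional in these two classes fails to be distribution-free for *all* sufficiently large $n$. Lemma 6.2 shows that, for bounded functionals, the failure occurs already among i.i.d. vectors with a density.

**Corollary 1.3.** *Let $d\ge3$. In each model and for all large $n$, the following quantities depend on the law of the vectors: the probability that $\mathcal D_n$ is simplicial, the variance of its number of facets, and the variance of its solid angle.*

*Proof.* Start with a simplex and truncate a vertex twice in succession. The face numbers of the three polytopes form an arithmetic progression. The indicator of being a simplex and the squared number of facets do not, so Theorem 1.1 applies. The squared solid angle is continuous and is not additive, so Theorem 1.2 applies. ∎

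### 1.3. Arbitrary arrangements: Flag angles

Let $\mathcal C_d$ be the set of pointed $d$-dimensional cones in $\mathbb R^d$. We call $\varphi:\mathcal C_d\to\mathbb R$ *admissible* if it is $O(d)$-invariant and, for every $m$, the map
$$(x_1,\dots,x_m)\mapsto\varphi\big(\{u:\langle x_i,u\rangle\ge0\text{ for all }i\}\big)$$
is bounded and Borel measurable on its domain. The last two requirements ensure that expectations exist for all laws of the hyperplanes.

For a face $F$ of a cone $G$, let $T_FG:=G+\operatorname{lin}F$ be the tangent cone. Let $\beta(F,G)$ be its solid angle in $\operatorname{lin}G$, normalized so that the whole space has angle $1$. For $I=\{s_1<\dots<s_r\}\subseteq\{1,\dots,d-1\}$, the *flag angle* of $C\in\mathcal C_d$ is
$$\beta_I(C):=\sum_{F_1\subset\dots\subset F_r}\beta(\{0\},F_1)\,\beta(F_1,F_2)\cdots\beta(F_r,C),$$
where $F_i$ runs over the $s_i$-dimensional faces of $C$. In particular, $\beta_\emptyset$ is the solid angle. These functionals are the conic form of the flag angles of [1], and they are admissible.

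Let $N_I(\mathcal A)$ be the number of chains of flats with dimensions $s_1,\dots,s_r$. For essential $\mathcal A$,
$$\beta_I[\mathcal A]=N_I(\mathcal A).\tag{1.1}$$
To see this, fix the flats $\operatorname{lin}F_i$ and sum successively over $C,F_r,\dots,F_1$. At each stage the angles add up to $1$. We shall use the result of [1] that the $2^{d-1}$ functions $N_I$ are linearly independent on the essential arrangements in $\mathbb R^d$.

**Theorem 1.4.** *Let $d\ge1$ and let $\varphi$ be admissible. The following are equivalent.*

1. *$\varphi[\mathcal A]=\varphi[\mathcal A']$ whenever $\mathcal A$ and $\mathcal A'$ are essential and have isomorphic intersection lattices.*
2. *$\varphi$ is a linear combination of the flag angles $\beta_I$.*

*These functionals form a space of dimension $2^{d-1}$. In particular, an admissible functional whose total vanishes on every essential arrangement is zero.*

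In probabilistic terms, condition 1 says that $\varphi$ is distribution-free for every prescribed pattern of linear dependencies among the normal vectors. The theorem also shows that the only lattice invariants that can arise as totals are the linear combinations of the $N_I$.

The *flag number* $f_I(C)$ is the number of terms in the sum defining $\beta_I(C)$. The next result is the converse of the theorem of Bayer and Sturmfels.

**Theorem 1.5.** *Let $\varphi$ be a function of the combinatorial type of $C\in\mathcal C_d$ or, more generally, an admissible $GL(d)$-invariant functional. Its total is determined by the intersection lattice if and only if $\varphi$ is a linear combination of the flag numbers $f_I$.*

### 1.4. Remarks

Some hypothesis on $\varphi$ is needed if one considers a single model. Let $d\ge3$, and let $g$ be any bounded Borel function with $g(\pi-\theta)=-g(\theta)$. The sum of $g$ over the dihedral angles of $C$ has total zero on every arrangement in general position. We do not classify such discontinuous metric functionals for a single model. Theorem 1.4 shows that they disappear when all patterns of dependencies are allowed.

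A single value of $n$ does not suffice in Theorem 1.1. In the Schläfli model with $n=d+1$, all regular arrangements are combinatorially equivalent.

The closest earlier characterization theorems assume additivity or locality. The spherical Hadwiger theorem, proved recently by Knoerr [8], Wang and Wu [13] and Lotz [9], concerns valuations. Yu [14] characterizes the Euler characteristic among certain locally defined invariants of combinatorial manifolds. We use [8] only in the last step of the proof of Theorem 1.2. The averaging over $O(d)$ in Section 5 is related to the averaging of a signed cone identity in [13].

### 1.5. Outline of the paper

Section 2 contains the key proposition, which extracts relations among a few individual cones from the invariance of the totals. Theorem 1.2 follows from it in Section 3. In Section 4 we use symmetry to strengthen these relations to locality. Section 5 derives a formula for local functionals and completes the proofs of Theorems 1.1, 1.4 and 1.5. Section 6 contains two facts about general position.

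## 2. Relations implied by the invariance of totals

### 2.1. Chains and notation

A *chain* in a linear space $X$ is a finite formal real combination $Z=\sum Z_C\,C$ of full-dimensional cones in $X$, pointed or not. The product of two cones is their intersection if this is full-dimensional, and $0$ otherwise. The chains form a commutative algebra with unit $1=X$. Functionals are extended linearly to chains.

We write $Z^-$ for the image of $Z$ under $x\mapsto-x$, and $[\mathcal A]$ for the sum of the chambers of $\mathcal A$. Then $[\mathcal A][\mathcal B]=[\mathcal A\cup\mathcal B]$.

For $x\ne0$, put $\tau_xC:=T_FC$ if $x$ lies in the relative interior of the face $F$ of $C$, and $\tau_xC:=0$ if $x\notin C$. This defines an algebra homomorphism. A chain $Z$ is *locally zero* if $\tau_xZ=0$ for all $x\neq0$. The locally zero chains form an ideal.

For $1\le j<\dim X$, define the formal sum of pairs
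$$\partial_jZ:=\sum_CZ_C\sum_{F\text{ face of }C\text{ of codimension }j}\langle F,T_FC\rangle .$$
A chain is *pointed* if all its cones lie in one pointed cone. Let $\mathcal N_k$ be the set of pointed, locally zero chains with $\partial_jZ=0$ for all $j>k$. In $\mathbb R^d$, the set $\mathcal N_{d-1}$ consists of all pointed, locally zero chains.

A hyperplane *cuts* a full-dimensional cone if it meets its interior. Diameters and distances are measured on the unit sphere. To *add hyperplanes generically* means to choose each new one so that it contains no nonzero flat of those already present. This can be done in any nonempty open set of hyperplanes, and it preserves general position. A chain is *generic* if the facet hyperplanes of all its cones together are in general position.

We need three elementary facts.

**(F1)** Given a chain $Z$, every $x\ne0$ has an open conic neighbourhood in which each cone $C$ of $Z$ agrees with $\tau_xC$. Here $0$ is read as the empty set. By compactness, if $Z$ is locally zero, then $Z[\mathcal G]=0$ whenever the chambers of $\mathcal G$ have sufficiently small diameter. We then call $\mathcal G$ *fine* for $Z$.

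**(F2)** Let $P\in\mathcal C_d$. Let $u\ne v$ be unit vectors that are neither both in $P$ nor both in $-P$. Then the hyperplanes that meet $P$ only in $0$ and strictly separate $u$ from $v$ form a nonempty open set.

Indeed, the normals of the hyperplanes meeting $P$ only in $0$ form, up to sign, the interior $O$ of the dual cone. The claim is clear if $v=-u$, or if one vector is in $P$ and the other in $-P$. Otherwise we may assume $u\notin P\cup-P$. Then $O\cap u^\perp$ contains a vector not orthogonal to $v$, and we perturb that vector.

**(F3)** Consider finitely many linear forms, and let $K$ be a pointed cone defined by some of them. Suppose that the forms vanishing at any given point of $K\setminus\{0\}$ are linearly independent. By transversality and compactness, a small perturbation of the forms does not change the set of sign vectors occurring in $K\setminus\{0\}$. Hence subcones of $K$ defined by these forms keep their combinatorial types. All coincidences among their faces and tangent cones are preserved as well.

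### 2.2. The key proposition

We work under one of two hypotheses.

**(L)** $\varphi$ is admissible and satisfies condition 1 of Theorem 1.4.

**(M)** $\varphi$ is defined on the simple $d$-dimensional cones, satisfies $\varphi(-C)=\varphi(C)$, and is distribution-free in one of the three models for infinitely many $n$.

**Proposition 2.1.** *Let $W\in\mathcal N_0$ and let $\mathcal B$ be an arrangement. Under (L), we have $\varphi(W[\mathcal B])=0$. The same holds under (M), provided that $\mathcal B$ and the facet hyperplanes of $W$ together are in general position.*

The first step is independent of $\varphi$.

**Lemma 2.2.** *Let $W\in\mathcal N_0$, and let $\mathcal H$ be an arrangement containing the facet hyperplanes of $W$. There is an arrangement $\mathcal A^*\supseteq\mathcal H$ such that $W+W^-$ is a linear combination of chains $[\mathcal A]$ with $\mathcal A\subseteq\mathcal A^*$. If $\mathcal H$ is in general position, then $\mathcal A^*$ can be chosen in general position.*

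*Proof.* For a chain $Z$ and a full-dimensional cone $K$, put
$$m_Z(K):=\sum_{C\supseteq K}Z_C .$$
The map $Z\mapsto m_Z$ is multiplicative. It is injective, as one sees by evaluating at a maximal cone with nonzero coefficient. Moreover, $m_{[\mathcal A]}(K)$ is the indicator that no hyperplane of $\mathcal A$ cuts $K$.

Now let $Z=W+W^-$ and $m=m_Z$. Every function of finitely many indicators is a polynomial in them. It therefore suffices to find $\mathcal A^*$ such that $m(K)$ depends only on which hyperplanes of $\mathcal A^*$ cut $K$.

For $\mathcal S\subseteq\mathcal H$, an *$\mathcal S$-chamber* is a chamber of $\mathcal H\setminus\mathcal S$ that is cut by every hyperplane of $\mathcal S$. If $\mathcal S$ is the set of hyperplanes of $\mathcal H$ cutting $K$, then $K$ lies in an $\mathcal S$-chamber $P$, and $m(K)=m(P)$.

*Step 1: Critical cones.* Call a nonzero cone $G$ *critical* if every $H\in\mathcal S$ meets its relative interior. Let $G$ be critical and contained in an $\mathcal S$-chamber $P$. Fix $x\ne0$ in the relative interior of $G$. For a cone $C$ of $Z$ we claim that
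$$P\subseteq C\iff G\subseteq C\ \text{ and }\ P\subseteq\tau_xC .$$

Only the implication from right to left needs proof. Consider a facet half-space of $C$, with boundary $H$. If $x\in H$, the half-space contains $\tau_xC$ and hence $P$. If $x\notin H$, then $H$ misses the relative interior of $G$, so $H\notin\mathcal S$. Thus $H$ does not cut $P$, and $P$ lies on the side of $x$. This proves the claim.

The right-hand condition says that $C$ has a face $F$ with $x\in\operatorname{relint}F$, $G\subseteq F$ and $P\subseteq T_FC$. Since $\partial_jZ=0$ for all $j$, the contributions of proper faces $F$ cancel. Therefore
$$m(P)=\sum\{Z_C: G\subseteq C,\ x\in\operatorname{int}C\}.$$
This does not depend on $P$. If $G$ is a ray, it is the coefficient of $\mathbb R^d$ in $\tau_xZ$, which is zero. We obtain two conclusions.

(a) Two $\mathcal S$-chambers containing a common critical cone have the same value of $m$.

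(b) If $m(P)\ne0$, then $P$ is pointed, $\mathcal S\ne\emptyset$, and no nonzero point of $P$ lies on all hyperplanes of $\mathcal S$.

*Step 2: Separating two chambers.* Let $P,P'$ be $\mathcal S$-chambers with $m(P')\ne0$ and $m(P)\neq m(P')$. Both are pointed, being chambers of the same arrangement. We construct a finite set $\mathcal G(P,P')$ of hyperplanes with two properties:

- none of them cuts $P$;
- every cone in $P'$ that is cut by all hyperplanes of $\mathcal S$ is cut by one of them.

Since $m(-P)=m(P)$, conclusion (a) shows that neither $P'\cap P$ nor $P'\cap(-P)$ contains a critical cone. We first reduce to the following situation:
$$\text{each of }P'\cap P\text{ and }P'\cap(-P)\text{ meets some }H\in\mathcal S\text{ only in }0.\tag{2.1}$$

Suppose this fails for $G=P'\cap P$. As $G$ is not critical, there is $H=\{h=0\}\in\mathcal S$ with $h\le0$ on $G$ and $G\not\subseteq H$. Let $\ell$ be the sum of the forms defining the hyperplanes that separate $P$ from $P'$, oriented so that $\ell\ge0$ on $P$. Then $\ell\le0$ on $P'$ and $P\cap\{\ell=0\}=G$. For large $N$ we have $h\le N\ell$ on the edges of $P$, hence on $P$.

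Put the hyperplane $\{h=N\ell\}$ into $\mathcal G(P,P')$. The part $P'\cap\{h\le N\ell\}$ lies in $\{h\le0\}$, so it contains no cone cut by $H$. We may therefore replace $P'$ by $P'\cap\{h\ge N\ell\}$, and we are finished if this is not full-dimensional. Otherwise $P$ and the new $P'$ are chambers of the enlarged arrangement. Their intersection is $G\cap H$, which has smaller dimension than $G$. Repeating this, and doing the same for $-P$, gives (2.1).

If $\mathcal H$ is in general position, this reduction is not needed. A nonzero cone $G\cap H$ as above would be a face of $\mathcal H\setminus\mathcal S$ contained in a hyperplane of $\mathcal S$, which is impossible.

Now fix a dense sequence of hyperplanes $L_1,L_2,\dots$, added generically to $\mathcal H$. We use the same sequence for all pairs $P,P'$. Suppose that for every $N$ some cone $K_N\subseteq P'$ is cut by all of $\mathcal S$, but by none of those $L_1,\dots,L_N$ that do not cut $P$.

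Choose unit vectors in $K_N\cap H$ for $H\in\mathcal S$, and pass to subsequential limits $u_H\in P'\cap H$. By (b), these limits are not all equal. By (F2), any two distinct ones lie both in $P$ or both in $-P$, since otherwise a suitable $L_i$ would cut $K_N$ for large $N$ in the subsequence. Hence all $u_H$ lie in $P$, or all lie in $-P$. This contradicts (2.1). So finitely many $L_i$ complete the set $\mathcal G(P,P')$.

*Step 3: Conclusion.* Let $\mathcal A^*$ be the union of $\mathcal H$ and all the sets $\mathcal G(P,P')$. Suppose that $K$ and $K'$ are cut by the same members of $\mathcal A^*$, but $m(K)\ne m(K')$. We may assume $m(K')\neq0$. The two cones lie in $\mathcal S$-chambers $P$ and $P'$ for the same $\mathcal S$. Some hyperplane of $\mathcal G(P,P')$ then cuts $K'$ but not $K$, a contradiction. ∎

### 2.3. Proof of Proposition 2.1 under (L)

The following preparation serves for both hypotheses. Put $V:=W[\mathcal B]$. This chain is pointed and locally zero. Apply Lemma 2.2 with $\mathcal H$ consisting of $\mathcal B$ and the facet hyperplanes of $W$, and multiply by $[\mathcal B]$. We obtain
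$$V+V^-=\sum_ia_i[\mathcal A_i],\qquad\mathcal A_i\subseteq\mathcal A^*.\tag{2.2}$$

Choose $K_0,K_1\in\mathcal C_d$ such that $K_0$ contains the cones of $V$ and $K_0\setminus\{0\}\subseteq\operatorname{int}K_1$. Call a hyperplane *remote* if it meets $K_1$ only in $0$. If $\mathcal G$ is fine for $V$ and $\mathcal G'$ consists of remote hyperplanes, then
$$(V+V^-)\big([\mathcal G']-[\mathcal G]\big)=V+V^-.\tag{2.3}$$

Assume (L). Add such sets $\mathcal G$ and $\mathcal G'$ generically to $\mathcal A^*$, with $\#\mathcal G=\#\mathcal G'\ge d$. Then $\mathcal A_i\cup\mathcal G$ and $\mathcal A_i\cup\mathcal G'$ are essential and have isomorphic lattices. By (2.2) and (2.3),
$$2\varphi(V)=\sum_ia_i\big(\varphi[\mathcal A_i\cup\mathcal G']-\varphi[\mathcal A_i\cup\mathcal G]\big)=0.$$
∎

### 2.4. Proof of Proposition 2.1 under (M)

Now $\mathcal A^*$ is in general position. In a Weyl model, prescribing some hyperplanes forces many others into the arrangement. We place the vectors in clusters so that the effects of these extra hyperplanes cancel.

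*Step 1: Auxiliary hyperplanes.* Choose vectors $q_0,\dots,q_{2d}$ and $w_0,\dots,w_{2d}$ such that the hyperplanes orthogonal to
$$q_g,\qquad w_g,\qquad q_g\pm q_h\quad(g\ne h)\tag{2.4}$$
are remote. This is an open condition. It holds for $q_g=(g+1)w$ and $w_g=w$ when $w^\perp$ is remote. We may thus also require that any $d$ of the vectors (2.4) that are independent as formal expressions are linearly independent.

For $g=1,\dots,2d$, add generically to all hyperplanes chosen so far a fine set $\mathcal G_g$ and a remote set $\mathcal G'_g$ of the same size. Let $\Sigma_g$ be the union of the hyperplanes in $\mathcal G_g\cup\mathcal G_g'$ and of those hyperplanes from (2.4) that involve the index $g$.

Each expression in (2.4) involves at most two indices. So any selection of one hyperplane from each of $\Sigma_1,\dots,\Sigma_{2d}$ contains $d$ independent ones. Hence $\Sigma_1\cap\dots\cap\Sigma_{2d}=\{0\}$. By compactness there is $\varepsilon\in(0,\operatorname{diam}K_0)$ such that every cone of diameter less than $\varepsilon$ has distance greater than $\varepsilon$ from some $\Sigma_g$.

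Next add generically a finite set $\mathcal M$ of hyperplanes not cutting $K_0$, such that every chamber of $\mathcal M$ has diameter less than $\varepsilon$ or lies in $K_1$ or $-K_1$. A long initial segment of a dense sequence of such hyperplanes works. Otherwise we could choose, in offending chambers, unit vectors $u_N\notin K_1\cup-K_1$ and $v_N$ at a fixed small distance from $u_N$. Their limits would contradict (F2) for $K_0$.

*Step 2: The vectors.* Assign the hyperplanes of $\mathcal A^*\cup\mathcal M$ to cluster $0$, and those of $\mathcal G_g\cup\mathcal G'_g$ to cluster $g$. Call all these hyperplanes *prescribed*. They are in general position. Fix $n$, larger than twice their number and larger than $d$, for which $\varphi$ is distribution-free.

In the Weyl models, represent the $j$-th hyperplane $x^\perp$ of cluster $g$ by the two vectors
$$b=q_g+js\,w_g\qquad\text{and}\qquad b+tx .$$
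In the Schläfli model, represent it by $x$ alone. In all models, add $n$ *spare* vectors $q_0+js\,w_0$, using further values of $j$.

Choose $s>0$ small, and then $t>0$ much smaller. The arrangement of the resulting tuple consists of the prescribed hyperplanes and some *extra* ones. The extra hyperplanes are close to those from (2.4), and hence:

- every extra hyperplane is remote;
- every extra hyperplane involving a vector of cluster $g\ge1$ lies within distance $\varepsilon$ of $\Sigma_g$.

Perturb the vectors $b$, the spare vectors, and the number $t$ separately for each pair. By Lemma 6.1, this makes the tuple regular without changing the prescribed hyperplanes or these two properties. Subtuples of length $n$ are then regular too.

*Step 3: Cancellation.* For an index $i$ from (2.2) and $J\subseteq\{1,\dots,2d\}$, let $y(i,J)$ consist of the vectors representing
$$\mathcal A_i\cup\mathcal M\cup\bigcup_{g\in J}\mathcal G_g\cup\bigcup_{g\notin J}\mathcal G_g',$$
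filled up to length $n$ with the first spare vectors. The number of spare vectors does not depend on $J$. Put
$$U:=\sum_ia_i\sum_J(-1)^{\#J}\,[\mathcal A(y(i,J))].$$
All the totals in this sum are equal, so $\varphi(U)=0$.

Let $R$ be a chamber of $\mathcal M$. Suppose first that $R$ has diameter less than $\varepsilon$, and choose $g$ such that $R$ has distance greater than $\varepsilon$ from $\Sigma_g$. No hyperplane involving cluster $g$ cuts $R$. Inside $R$, the terms indexed by $J$ and $J\triangle\{g\}$ therefore cancel, and $RU=0$.

Suppose next that $R\subseteq\pm K_1$. No extra hyperplane cuts $R$, so (2.2) and (2.3) give
$$RU=R\,(V+V^-)\prod_g\big([\mathcal G'_g]-[\mathcal G_g]\big)=R\,(V+V^-).$$

The chambers containing $K_0$ and $-K_0$ are of the second kind. Summing over $R$ gives $U=V+V^-$. Hence $2\varphi(V)=\varphi(U)=0$. ∎

## 3. Continuous functionals: Proof of Theorem 1.2

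Only necessity needs proof. Let $C$ be a nonzero pointed cone, and let $\xi$ be a linear form that is positive on $C\setminus\{0\}$. Let $h$ be a linear form taking both signs on $C$. For $\varepsilon>0$, consider the half-spaces
$$H_1=\{h\ge-\varepsilon\xi\},\qquad H_2=\{h\le\varepsilon\xi\}.$$
Their interiors cover $\{\xi>0\}$.

We can approximate $C$ by cones $K\in\mathcal C_d$, contained in $\{\xi>0\}\cup\{0\}$, whose facets have arbitrarily small diameter. To do so, approximate the section $C\cap\{\xi=1\}$ by a strictly convex body and inscribe a fine polytope. We may assume that each facet of $K$, with the origin removed, lies in $\operatorname{int}H_1$ or $\operatorname{int}H_2$. We may also assume that
$$W:=K(1-H_1)(1-H_2)$$
is generic.

This chain is locally zero. Every nonzero proper face of its four cones lies, apart from the origin, in the interior of some $H_i$. Such a face therefore cancels in $\partial_jW$ against the same face of the term with $H_i$ inserted or removed. Thus $W\in\mathcal N_0$, and Proposition 2.1 gives
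$$\varphi(K)+\varphi(K\cap H_1\cap H_2)=\varphi(K\cap H_1)+\varphi(K\cap H_2).$$

Let $K\to C$ and then $\varepsilon\to0$. By continuity,
$$\varphi(C)+\varphi(C\cap\{h=0\})=\varphi(C\cap\{h\ge0\})+\varphi(C\cap\{h\le0\}).$$
A function on polytopes that is additive in this way under hyperplane cuts is a valuation [11, Section 6.2]. Applying this in each affine hyperplane $\{\xi=1\}$ shows that $\varphi$ is a valuation on the spherical polytopes contained in open hemispheres.

By [8, Theorem A], every continuous $SO(d)$-invariant valuation on these polytopes is a linear combination of the spherical intrinsic volumes, that is, of $\upsilon_1,\dots,\upsilon_d$. ∎

## 4. Locality

Theorem 1.4 will be proved by induction on $d$. It is trivial for $d=1$, where admissible functionals are constant. Whenever we work under (L) from now on, we assume Theorem 1.4 in dimensions less than $d$. We write **(C)** for hypothesis (M) together with the assumption that $\varphi$ depends only on the combinatorial type.

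**Proposition 4.1.** *Under (L), $\varphi$ vanishes on all pointed, locally zero chains. Under (C), it vanishes on all such chains that are generic.*

We prove by induction on $k$ that $\varphi$ vanishes on $\mathcal N_k$, or on its generic members under (C). The case $k=0$ is Proposition 2.1.

### 4.1. Removing the faces of codimension $k$

Let $1\le k\le d-1$ and $Z\in\mathcal N_k$. Fix a linear form $\xi$ that is positive on the cones of $Z$, apart from the origin. All chains constructed below lie in $\{\xi>0\}\cup\{0\}$, so their sums are pointed.

Group the terms of $\partial_kZ$ according to the tangent cone:
$$\partial_kZ=\sum_T\sum_Ez_{T,E}\,\langle E,T\rangle .$$
For fixed $T$, put $z:=\sum_Ez_{T,E}\,E$. This is a chain in the lineality space $X$ of $T$, and $\dim X=d-k$.

We claim that $z$ belongs to the class $\mathcal N_0$ of the space $X$. Consider the linear operation that sends a cone to its face with tangent cone $T$, or to $0$ if there is no such face. For $x\in X\setminus\{0\}$, it sends $\tau_xZ$ to $\tau_xz$. Applied to the second entries of the pairs, it sends $\partial_{k+j}Z$ to $\partial_jz$. This proves the claim. In particular, $z=0$ if $\dim X=1$.

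Let $X'$ be a complement of $X$, and let $\pi$ be the projection onto $X$ along $X'$. Call $K\in\mathcal C_d$ *adapted* to $z$ if the following hold:

- $K\cap X'=\{0\}$, and $\xi>0$ on $K\setminus\{0\}$;
- $E\setminus\{0\}\subseteq\operatorname{int}K$ for each cone $E$ of $z$;
- for each facet $K'$ of $K$, the set $\pi(K'\setminus\{0\})$ lies in one of the neighbourhoods given by (F1) for $z$.

Adapted cones exist arbitrarily close to the convex hull of the cones $E$, by the approximation used in Section 3. The conditions are stable under small perturbations of the facets of $K$. Put
$$W_K:=K\sum_Ez_E\,(E+X').$$

**Lemma 4.2.** *We have $W_K\in\mathcal N_0$. If $T'$ is a pointed full-dimensional cone in $X'$ and $D=X+T'$, then $W_KD\in\mathcal N_k$ and*
$$\partial_k(W_KD)=\sum_Ez_E\,\langle E,D\rangle.$$

*Proof.* The chain $W_K$ is locally zero because $z$ is locally zero and $K\cap X'=\{0\}$. Let $D$ be as stated, or let $D=\mathbb R^d$.

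The nonzero faces of $(E+X')\cap D\cap K$ are the sets $(G+X')\cap D_1\cap K_1$. Here $G,D_1,K_1$ are faces of $E,D,K$ such that $G\neq\{0\}$ and the relative interiors of $G+X'$, $D_1$ and $K_1$ have a common point. The tangent cone at this face is
$$(T_GE+X')\cap T_{D_1}D\cap T_{K_1}K.$$

Fix $D_1$ and $K_1$. A term with $G\ne E$ depends only on $\langle G,T_GE\rangle$. These terms cancel because $\partial_jz=0$.

Suppose that $G=E$ and $K_1\ne K$. For a point $x$ depending only on $K_1$, the existence of the face, the face itself and its tangent cone depend on $E$ only through $\tau_xE$. These terms cancel because $\tau_xz=0$.

There remain the terms with $G=E$ and $K_1=K$. Such a face has the same codimension as $D_1$. For $D=\mathbb R^d$ this codimension is zero. For $D=X+T'$ it is at most $k$, with equality only for $D_1=X$. That case gives $\langle E,D\rangle$. ∎

### 4.2. The induction step under (L)

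Take $X'=X^\perp$ and identify $O(k)$ with the orthogonal maps fixing $X$ pointwise. Choose $K$ so close to the convex hull of the cones $E$ that $gK$ is adapted for every $g\in O(k)$. Define a functional on the pointed full-dimensional cones in $X^\perp$ by
$$\rho(T'):=\varphi\big(W_K\,(X+T')\big).$$
It satisfies the measurability and boundedness conditions in the definition of admissibility.

By Lemma 4.2, the difference $(W_K-W_{gK})(X+gT')$ belongs to $\mathcal N_{k-1}$. The induction hypothesis and the invariance of $\varphi$ give
$$\rho(gT')=\varphi\big(W_{gK}(X+gT')\big)=\varphi\big(g(W_K(X+T'))\big)=\rho(T').$$
Hence $\rho$ is admissible.

Let $\mathcal B'$ be an essential arrangement in $X^\perp$, and put $\mathcal B=\{X+H:H\in\mathcal B'\}$. Proposition 2.1 gives $\rho[\mathcal B']=\varphi(W_K[\mathcal B])=0$. By Theorem 1.4 in dimension $k<d$, it follows that $\rho=0$. In particular, $\varphi(W_KT)=0$.

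Subtract from $Z$ the chains $W_KT$, one for each $T$. The remainder belongs to $\mathcal N_{k-1}$, so $\varphi(Z)=0$. ∎

### 4.3. The induction step under (C)

Let $Z$ be generic, with set of facet hyperplanes $\mathcal H$. Fix $T$ as above. We may assume $\dim X\ge2$.

Exactly $k$ hyperplanes of $\mathcal H$ contain $X$. Choose $X'\subseteq\{\xi=0\}$, and coordinates $(u,t)\in X\times\mathbb R^k$ in which these hyperplanes are $\{t_i=0\}$. Then $T$ is one of the $2^k$ *orthants* $D$ defined by the signs of $t_1,\dots,t_k$. Write each remaining hyperplane of $\mathcal H$ as $\{a_H(u)+b_H(t)=0\}$.

By general position, the forms among the $a_H$ and $t_i$ that vanish at a point with $u\ne0$ are independent. Choose an adapted $K$ with generic facets, so that (F3) applies to these forms together with the facet forms of $K$. We call such a cone $K$ *transversal*. The cones of $W_KD$ are then simple, but the chain need not be generic. We replace it by a generic chain with the same combinatorics.

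The facets of each $E$ are given by inequalities $\pm a_H(u)\ge0$. In $W_K$, replace these by $\pm(a_H(u)+\varepsilon b_H(t))\ge0$, where $\varepsilon$ is small. Then apply the linear map $(u,t)\mapsto(u,\varepsilon t)$. The perturbed hyperplanes become the original hyperplanes of $\mathcal H$, while $X$, $\xi$ and the orthants are preserved. Finally, perturb the facets of the image of $K$ so that they are added generically to $\mathcal H$ and to all facets chosen earlier.

Call the resulting generic chain $\widehat W_K$. By (F3) and Lemma 4.2, for every orthant $D$,
$$\widehat W_K\in\mathcal N_0,\qquad\widehat W_KD\in\mathcal N_k,\qquad\partial_k(\widehat W_KD)=\sum_Ez_E\langle E,D\rangle,\qquad\varphi(\widehat W_KD)=\varphi(W_KD).$$

If $K'$ is another transversal cone, then $(\widehat W_K-\widehat W_{K'})D$ is a generic member of $\mathcal N_{k-1}$. By the induction hypothesis, $\varphi(W_KD)$ therefore does not depend on $K$.

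Let $\sigma$ change the signs of some of the coordinates $t_i$. Then $\sigma K$ is transversal, and
$$\varphi(W_K\,\sigma D)=\varphi(W_{\sigma K}\,\sigma D)=\varphi(\sigma(W_KD))=\varphi(W_KD).$$
So all $2^k$ orthants give the same value. These values sum to zero, by Proposition 2.1 applied to $\widehat W_K$ and the hyperplanes $\{t_i=0\}$. Thus $\varphi(\widehat W_KT)=0$.

Subtracting the chains $\widehat W_KT$ from $Z$ leaves a generic member of $\mathcal N_{k-1}$. Hence $\varphi(Z)=0$. This completes the proof of Proposition 4.1. ∎

## 5. A formula for local functionals: Proof of Theorems 1.1, 1.4 and 1.5

### 5.1. The formula

Assume (L) or (C). Under (C), all chains in this subsection are generic, and auxiliary cones are chosen so as to preserve this.

Choose $Q_1,\dots,Q_r\in\mathcal C_d$ whose interiors cover $\mathbb R^d\setminus\{0\}$. The chain $e:=1-\prod_i(1-Q_i)$ is a combination $\sum_jc_jP_j$ of pointed cones, and $\tau_xe=1$ for all $x\ne0$. For an arbitrary chain $Z$, put
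$$\tilde\varphi(Z):=\varphi(Ze).$$

By Proposition 4.1, $\tilde\varphi$ vanishes on locally zero chains and agrees with $\varphi$ on pointed cones. It does not depend on the cover, because $\varphi(Ze)=\varphi(Zee')=\varphi(Ze')$. Under (C), we compare two covers with a third one that is generic with respect to both. Consequently, $\tilde\varphi$ is $O(d)$-invariant, and it is $GL(d)$-invariant if $\varphi$ is.

For a nonzero pointed cone $G$, let $\upsilon_0(G)$ be its external angle at the origin. This is the probability that an isotropic random linear form is positive on $G\setminus\{0\}$.

**Proposition 5.1.** *For $C\in\mathcal C_d$, assumed generic under (C), we have*
$$\varphi(C)=\sum_{G\neq\{0\}}(-1)^{\dim G-1}\,\upsilon_0(G)\,\tilde\varphi(T_GC),\tag{5.1}$$
*where $G$ runs over the nonzero faces of $C$.*

*Proof.* The Brianchon–Gram relation [12] states that the indicator of a polytope $P$ equals $\sum_G(-1)^{\dim G}\mathbf 1_{T_GP}$. The sum is over all nonempty faces, and the tangent cones are affine.

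It extends to line-free polyhedra, with the sum restricted to bounded faces. To see this, truncate far away and observe that the two faces arising from each unbounded face cancel. It also holds with all sets replaced by their relative interiors. For this, evaluate it at $x+\varepsilon(x-p)$, where $p\in\operatorname{relint}P$ and $\varepsilon>0$ is small.

For a linear form $\xi$, write $G\succ\xi$ if $G\neq\{0\}$ and $\xi$ is positive on $G\setminus\{0\}$. Put
$$B_\xi:=C-\sum_{G\succ\xi}(-1)^{\dim G-1}\,T_GC .$$
Let $\xi(x)=1$. The chain $\tau_xB_\xi$ is a combination of the distinct cones $T_FC$, where $F$ runs over the nonzero faces of $C$. The coefficient of $T_FC$ is
$$\mathbf 1_{\operatorname{relint}F}(x)-\sum_{G\subseteq F,\ G\succ\xi}(-1)^{\dim G-1}\,\mathbf 1_{\operatorname{relint}T_GF}(x).$$
This vanishes by the relation above, applied to $F\cap\{\xi=1\}$. Thus $B_\xi P$ is locally zero for every $P\in\mathcal C_d$ with $P\succ\xi$.

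Choose $\xi_j$ with $P_j\succ\xi_j$. For $g\in O(d)$, apply Proposition 4.1 to the chains $B_{g\xi_j}\,gP_j$. Under (C) they are generic for almost every $g$. Since $\varphi(C)=\varphi(C\,ge)$, we obtain
$$\varphi(C)=\sum_{G\ne\{0\}}(-1)^{\dim G-1}\sum_jc_j\,\mathbf 1_{\{G\succ g\xi_j\}}\,\varphi(T_GC\cdot gP_j).$$

Each term is a bounded measurable function of $g$. We integrate with respect to Haar probability measure. In the term belonging to $G$, we may replace $g$ by $hg$, where $h$ is uniformly distributed in $O(\operatorname{lin}G)$ and acts trivially on $(\operatorname{lin}G)^\perp$.

Since $h$ preserves $T_GC$, the factor $\varphi(T_GC\cdot hgP_j)$ does not depend on $h$. For almost every $g$, the mean of the indicator over $h$ is $\upsilon_0(G)$. Finally, $\sum_jc_j\varphi(T_GC\cdot gP_j)=\tilde\varphi(T_GC)$. This proves (5.1). ∎

Suppose now that $\varphi$ is $GL(d)$-invariant. Apply (5.1) to linear images of $C$ that shrink to a ray. The values of $\varphi$ and $\tilde\varphi$ do not change, while every $\upsilon_0(G)$ tends to $1/2$. Hence
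$$\varphi(C)=\frac12\sum_{G\ne\{0\}}(-1)^{\dim G-1}\,\tilde\varphi(T_GC).\tag{5.2}$$

### 5.2. Proof of Theorem 1.1

Only necessity needs proof, so assume (C). Every simple cone has the combinatorial type of a generic cone $C$, obtained by perturbing its facets.

If $G$ is a $j$-dimensional face of $C$ with $j\ge1$, then $T_GC$ is defined by $d-j$ independent inequalities. All such cones are linearly equivalent. So $\tilde\varphi(T_GC)$ equals a constant $\lambda_j$ that does not depend on $C$ or $G$. By (5.2),
$$\varphi=\frac12\sum_{j=1}^d(-1)^{j-1}\lambda_jf_j .$$
∎

### 5.3. Proof of Theorems 1.4 and 1.5

*Proof of Theorem 1.4.* By (1.1), condition 2 implies condition 1. Assume (L).

We first show that $\tilde\varphi[\mathcal A]$ is determined by the intersection lattice for non-essential arrangements as well. Add $H_1,\dots,H_d$ generically to $\mathcal A$. No nonzero point lies on all of them, so $\prod_i(1-[\{H_i\}])$ is locally zero. Therefore
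$$\tilde\varphi[\mathcal A]=\sum_{\emptyset\ne J\subseteq\{1,\dots,d\}}(-1)^{\#J-1}\,\tilde\varphi\big[\mathcal A\cup\{H_j:j\in J\}\big].$$
The arrangements on the right have larger rank than $\mathcal A$. Their lattices are determined by $\#J$ and the lattice of $\mathcal A$. The claim follows by downward induction on the rank.

For $1\le k<d$, define
$$\psi_k(T'):=\tilde\varphi(\mathbb R^{d-k}\times T'),\qquad T'\in\mathcal C_k .$$
This functional is admissible, and we have just shown that it satisfies condition 1. By induction on the dimension, it is a linear combination of flag angles. For a face $G$ of codimension $k$, the number $\tilde\varphi(T_GC)$ is thus a fixed linear combination of sums
$$\sum_{G\subset F_1\subset\dots\subset F_r\subset C}\beta(G,F_1)\cdots\beta(F_r,C),$$
each taken over chains with prescribed dimensions. For $G=C$, it is the constant $\tilde\varphi(\mathbb R^d)$.

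The factor $\upsilon_0(G)$ is a fixed linear combination of the flag angles of $G$. This follows by induction on $\dim G$ from McMullen's relation [10],
$$\beta(\{0\},G)=\sum_{\{0\}\ne F\subseteq G}(-1)^{\dim F-1}\,\upsilon_0(F)\,\beta(F,G).$$

Insert both expansions into (5.1) and concatenate the flags at $G$. This expresses $\varphi$ as a linear combination of the $\beta_I$. The remaining assertions follow from (1.1) and the linear independence of the $N_I$. ∎

*Proof of Theorem 1.5.* The totals of the flag numbers are determined by the lattice [2].

For the converse, note first that a function of the combinatorial type is admissible. Indeed, there are finitely many types with a given number of facets, and each is described by semialgebraic conditions on the normals.

If $\varphi$ is $GL(d)$-invariant and satisfies (L), then each $\psi_k$ is $GL(k)$-invariant and satisfies condition 1. By induction on the dimension, each $\psi_k$ is a linear combination of flag numbers. Formula (5.2) gives the same conclusion for $\varphi$. ∎

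## 6. General position

The first lemma was used in Section 2.4.

**Lemma 6.1.** *Let $x_1,\dots,x_N\in\mathbb R^d$ be in general position. In a Weyl model, consider tuples of length greater than $d$ that consist of pairs $b_j,\ b_j+t_jx_j$ and further free vectors. For almost every choice of the $b_j$, the $t_j$ and the free vectors, the tuple is regular. In the Schläfli model, the same holds for tuples consisting of $x_1,\dots,x_N$ and further free vectors.*

*Proof.* The Schläfli case is immediate. In a Weyl model, let $U$ be a $d$-dimensional subspace spanned by roots. The determinant of $Y|_U$ is a polynomial in the parameters, and it suffices to show that it is not identically zero.

Let $U_0$ be spanned by the vectors $r_j=e_{2j}-e_{2j-1}$, so that $Yr_j=t_jx_j$. In the basis $(r_j)$, choose $\dim(U\cap U_0)\le d$ coordinates onto which $U\cap U_0$ projects isomorphically. Put $t_j=1$ for these coordinates and $t_j=0$ for the others. Then $Y$ is injective on $U\cap U_0$. The remaining parameters allow an arbitrary extension of $Y|_{U_0}$, and we can choose one that is injective on $U$. ∎

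The second lemma shows that Theorems 1.1 and 1.2 do not rely on dependent or degenerate random vectors.

**Lemma 6.2.** *Let $\varphi$ be as in Theorem 1.1, or let it be bounded and as in Theorem 1.2. If $\mathbb E\varphi(\mathcal D_n)$ is the same for all i.i.d. vectors with a density, then $\varphi$ is distribution-free for $n$.*

*Proof.* The function $\Phi(y)=\varphi[\mathcal A(y)]$ is bounded and symmetric. By (F3), it is continuous on the open set of regular tuples, which has full measure. By assumption, $\int\Phi\,d\mu^n$ has the same value $c$ for all absolutely continuous probability measures $\mu$.

Let $y$ be regular, and let $\mu_i$ be the uniform distribution on a small ball centred at $y_i$. For all $p_1,\dots,p_n\ge0$,
$$\int\Phi\,d\Big(\sum_ip_i\mu_i\Big)^n=c\,\Big(\sum_ip_i\Big)^n .$$
Comparing the coefficients of $p_1\cdots p_n$ gives $\int\Phi\,d(\mu_1\otimes\dots\otimes\mu_n)=c$. Letting the balls shrink yields $\Phi(y)=c$. ∎
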